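\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem*{thmA}{Theorem A}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Julia}{\mathcal{J}}
\newcommand{\Fatou}{\mathcal{F}}
\newcommand{\Pole}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\modu}{mod}

\title{On the existence of McMullen-like mappings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A. Garijo and S. Godillon generalized the McMullen family $z^n+\lambda/z^d$ by attaching poles to the super-attracting cycles of a hyperbolic postcritically finite polynomial $P$. They proved that a McMullen-like mapping with prescribed poles exists if and only if an arithmetic condition on the local degrees holds. We give a short proof of their theorem. For sufficiency, we add to $P$ small polar terms multiplied by a cut-off function. This single formula defines a quasiregular map with the required dynamics, so no gluing is needed. For necessity, we use the Gr\"otzsch inequality in place of the theory of Thurston obstructions.
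\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A rational map $f$ splits the Riemann sphere $\CC$ into two completely invariant parts. The {\it Fatou set} $\Fatou(f)$ is the largest open set on which the iterates of $f$ form a normal family, and the {\it Julia set} $\Julia(f)$ is what remains. Components of $\Fatou(f)$ are called Fatou domains. Our general reference is \cite{Milnor}.

C. McMullen \cite{McMullen88} discovered that a Julia set can be a Cantor set of circles. This happens for $z^n+\lambda/z^d$ when $1/n+1/d<1$ and $\lambda\neq0$ is small. The pole at the origin then lies in a Fatou domain, known as the {\it trap door}, which is mapped onto the immediate basin of infinity. An annulus around the trap door carries the $n+d$ new critical points and is mapped onto the trap door (see also \cite{DLU}). A similar picture appears when one or several poles are placed on the critical cycle of a postcritically finite polynomial $z^n+c$ \cite{BDGR,GMR}.

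A. Garijo and S. Godillon \cite{GG} brought these examples under one definition, that of a {\it McMullen-like mapping} of type $(P,\Pole)$. Here $P$ is a hyperbolic postcritically finite polynomial, and the pole data $\Pole$ says which periodic Fatou domains of $P$ receive a pole, and of what order. Their main result, Theorem A below, decides by an arithmetic condition whether such a map exists.

Their proof of necessity first describes the dynamics of a McMullen-like mapping and shows that it is hyperbolic. It then applies McMullen's theorem on Thurston obstructions \cite[Appendix B]{McMullen94}. Their proof of sufficiency cuts each chosen Fatou domain along three equipotentials and glues together maps of four kinds. One of these is an annulus-to-disk map \cite{PT,Godillon}, and the equipotentials are positioned with the inverse Gr\"otzsch inequality of Cui and Tan \cite{CT}. A related surgery, again with equipotentials and annulus-to-disk maps, was later carried out by Y. Wang and F. Yang \cite{WangYang}. Y. Luo \cite{Luo} used surgery to prove a much more general realization theorem for tree mapping schemes.

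The goal of this paper is a simpler proof of Theorem A, which uses none of these results. Let $c_j$ be the periodic point in the Fatou domain $U_j$, and let $d_j$ be the order of the pole wanted there. Our whole construction is the formula
\begin{equation}\label{eq:F}
F(z)=P(z)+\sum_{U_j\in\Pole}\eta\left(\frac{z-c_j}{r_j}\right)\frac{\lambda_j}{(z-c_j)^{d_j}},
\end{equation}
where $\eta$ is a cut-off function and $r_j,\lambda_j$ are powers of a small number $\eps$. Because of the cut-off, the poles do not interact and $F=P$ near $\Julia(P)$. Because the polar term is simply added to $P$, the map is already holomorphic from the cut-off region all the way to the pole. There are thus no moduli to match and no boundary values to interpolate. All the estimates come from the leading Taylor term of $P$ at $c_j$. For necessity, we pull back one annulus per pole and compare moduli.

Several ideas are borrowed. Perturbing a rational map with a cut-off function and then straightening it goes back to M. Shishikura \cite{Shishikura}. The plan of sending the non-holomorphic region through the trap doors, at scales that are powers of one parameter, is that of \cite{GG}. The Gr\"otzsch inequality is the classical explanation of the condition $1/n+1/d<1$, and it is used in this way for more general maps in \cite{WangYin,Luo}. Our contribution is the model \eqref{eq:F}, together with a modulus argument that works directly from the definition.

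Section \ref{sec:def} recalls the definition and lists the classical tools we need. Section \ref{sec:existence} states Theorem A and proves necessity (Subsection \ref{subsec:necessity}) and sufficiency (Subsection \ref{subsec:construction}). Section \ref{sec:example} writes out the construction in an example of degree 4.

\section{Definition of a McMullen-like mapping and tools}\label{sec:def}

\subsection{Definition of a McMullen-like mapping}

Throughout, $P$ is a {\it hyperbolic postcritically finite polynomial}: its degree is at least $2$ and each of its critical orbits lands on a super-attracting cycle. The following facts are standard \cite[\S9 and \S19]{Milnor}. The basin of infinity $U_\infty\subset\CC$ is simply connected with boundary $\Julia(P)$, and the bounded Fatou domains are Jordan domains. The periodic ones form finitely many cycles $(U_{i,j})_{j\in\Z/p_i\Z}$, $1\leqslant i\leqslant N$, where $P$ maps $U_{i,j}$ onto $U_{i,j+1}$ with some degree $n_{i,j}$.

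Except in the statement of Theorem A we drop the index $i$. So $U_j$ runs over the periodic bounded Fatou domains of all cycles, and $U_{j+1}=P(U_j)$. In B\"ottcher coordinates, $P:\overline{U_j}\to\overline{U_{j+1}}$ is the map $w\mapsto w^{n_j}$ of the closed unit disk. Let $c_j\in U_j$ be the point $w=0$. Then:
\begin{description}
\item[(P1)] $P-c_{j+1}$ vanishes to order exactly $n_j$ at $c_j$, and each cycle has some $n_j\geqslant2$;
\item[(P2)] the orbit of a critical point of $P$, including its initial point, can meet $\overline{U_j}$ only at $c_j$.
\end{description}

The next two definitions are those of \cite{GG}, in the arXiv version of March 2014.

\begin{defn}[Pole data]
A pole data $\Pole$ for $P$ consists of a nonempty set of domains $U_j$, written $U_j\in\Pole$, and an integer $d_j\geqslant1$ for each of them. For any other bounded Fatou domain $U$, periodic or not, we write $U\notin\Pole$.
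\end{defn}

\begin{defn}[McMullen-like mapping]\label{def:ML}
A rational map $f$ is McMullen-like of type $(P,\Pole)$ if it has the following four properties.
\begin{description}
\item[(i)] There are a simply connected domain $V_\infty=f(V_\infty)$ and an orientation preserving homeomorphism $\varphi:\partial U_\infty\to\partial V_\infty$ with $f\circ\varphi=\varphi\circ P$.

For a bounded Fatou domain $U$ of $P$, let $V(U)$ be the side of the Jordan curve $\varphi(\partial U)$ that does not contain $V_\infty$. Put $V_j=V(U_j)$.
\item[(ii)] If $U\notin\Pole$, then $f(V(U))=V(P(U))$.
\item[(iii)] If $U_j\in\Pole$, then $V_j$ contains a simply connected domain $T_j$ (the trap door) and an annulus $A_j\subset V_j\setminus\overline{T_j}$ separating $\overline{T_j}$ from $\partial V_j$, such that
\begin{itemize}
\item $f$ maps $T_j$ onto $V_\infty$ with degree $d_j$;
\item $f$ maps $A_j$ properly onto a simply connected subdomain of $V_{j+1}$;
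\item every critical point of $f$ in $\overline{V_j}$ lies in $A_j\cup T_j$.
\end{itemize}
\item[(iv)] Let $c$ be a critical point of $f$, and let $t_c$ be the least $k\geqslant1$ such that $f^k(c)$ lies in some $V_j$ with $U_j\in\Pole$. Whenever $t_c$ exists, $f^{t_c}(c)$ lies in the corresponding trap door $T_j$.
\end{description}
\end{defn}

Each $V(U)$ misses $V_\infty$ and has its boundary in $\partial V_\infty$, so it is a component of $\CC\setminus\overline{V_\infty}$. In particular the $V_j$ are pairwise disjoint. By \textbf{(i)}, $f:\partial V_j\to\partial V_{j+1}$ is a covering of degree $n_j$.

\subsection{Classical tools}

We use three textbook results.
\begin{itemize}
\item {\it The Riemann--Hurwitz formula.} Let $X\subset\CC$ be a domain with $b\geqslant1$ complementary components. If a rational map sends $X$ properly onto a simply connected domain, with degree $k$ and with $\nu$ critical points counted with multiplicity, then $2-b=k-\nu$.
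\item {\it The Gr\"otzsch inequality} \cite[Appendix B]{Milnor}. If disjoint annuli lie in an annulus $R$ and each separates the two ends of $R$, then the sum of their moduli is at most $\modu R$. Recall also that an unbranched holomorphic covering $R\to R'$ of degree $k$ between annuli has $\modu R=\frac1k\modu R'$.
\item {\it The measurable Riemann mapping theorem}, in the following form \cite{Shishikura,BF}. If a quasiregular map $F:\CC\to\CC$ preserves a measurable Beltrami form $\mu$ with $\|\mu\|_\infty<1$, then $\varphi\circ F\circ\varphi^{-1}$ is rational for a quasiconformal homeomorphism $\varphi$ of $\CC$ with Beltrami coefficient $\mu$.
\end{itemize}

\section{Existence of McMullen-like mappings}\label{sec:existence}

\subsection{The arithmetic condition: Theorem A}

\begin{thmA}[Garijo--Godillon]
For a hyperbolic postcritically finite polynomial $P$ with pole data $\Pole$, McMullen-like mappings of type $(P,\Pole)$ exist if and only if
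\begin{equation}\label{eq:star}
\max_{1\leqslant i\leqslant N}\left\{\prod_{\substack{j\in\Z/p_i\Z\\ U_{i,j}\notin\Pole}}\frac1{n_{i,j}}\times\prod_{\substack{j\in\Z/p_i\Z\\ U_{i,j}\in\Pole}}\left(\frac1{n_{i,j}}+\frac1{d_{i,j}}\right)\right\}<1.
\tag{$\star$}
\end{equation}
\end{thmA}

Put
\[
m_j=\frac1{n_j}\quad\text{if }U_j\notin\Pole,\qquad m_j=\frac1{n_j}+\frac1{d_j}\quad\text{if }U_j\in\Pole.
\]
Condition \eqref{eq:star} says that $\prod m_j<1$ along each cycle. Both halves of the proof go through positive numbers $x_j$ with $x_j\geqslant m_jx_{j+1}$. In the first half they are moduli of annuli, and in the second they are exponents.

\subsection{Moduli of annuli: Proof of necessity}\label{subsec:necessity}

Let $f$ be McMullen-like of type $(P,\Pole)$.

\begin{lem}\label{lem:pieces}
If $U_j\in\Pole$, then $V_j$ contains disjoint domains $W_j$ and $I_j$ such that:
\begin{itemize}
\item $I_j$ is a Jordan domain containing $T_j$, and $f:\partial I_j\to\partial V_{j+1}$ has degree $d_j$;
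\item $W_j$ is mapped properly onto $V_{j+1}$, and its boundary is a finite union of disjoint Jordan curves, free of critical points, two of which are $\partial V_j$ and $\partial I_j$.
\end{itemize}
\end{lem}

\begin{proof}
By \textbf{(iii)}, the critical points in $\overline{V_j}$ are mapped into $V_{j+1}\cup V_\infty$, hence not to $\partial V_{j+1}$. So $\overline{V_j}\cap f^{-1}(\partial V_{j+1})$ is a finite union of disjoint Jordan curves, one of which is $\partial V_j$. These curves cut $V_j$ into pieces, each mapped properly onto one of the two sides of $\partial V_{j+1}$. Let $W_j$ and $I_j$ be the pieces containing $A_j$ and $T_j$. They are mapped onto $V_{j+1}$ and $\CC\setminus\overline{V_{j+1}}$ respectively, so they are distinct.

We apply the Riemann--Hurwitz formula. Any third piece has no critical point, so it is a disk. The critical points in $I_j$ are the $d_j-1$ critical points in $T_j$, and $f|_{I_j}$ has degree at least $d_j$. Hence $I_j$ is a disk too, and the degree is exactly $d_j$. Thus only $W_j$ can have more than one boundary curve.

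The piece adjacent to $\partial V_j$ has more than one boundary curve, since it is not all of $V_j$. So does the piece adjacent to $\partial I_j$ from the outside, since it is not all of $\CC\setminus\overline{I_j}$. Both pieces are therefore $W_j$.
\end{proof}

Fix a cycle. If it has no domain in $\Pole$, then $\prod m_j<1$ by \textbf{(P1)}, so we assume that it has one. For each $U_j\in\Pole$ in the cycle, choose a closed Jordan disk $K_j\subset T_j$ containing the finitely many points $f^{t_c}(c)$, with $c$ critical, that lie in $T_j$. Going backwards along the cycle from these indices, define
\[
R_j=V_j\setminus K_j\quad\text{if }U_j\in\Pole,\qquad R_j=V_j\cap f^{-1}(R_{j+1})\quad\text{if }U_j\notin\Pole.
\]
No $R_j$ contains a critical value $f(c)$. Otherwise the orbit of $f(c)$ would run through $R_j,R_{j+1},\dots$ up to the first index $k$ with $U_k\in\Pole$. This would give $f^{t_c}(c)\in V_k\setminus K_k$, contrary to \textbf{(iv)} and the choice of $K_k$.

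Call an annulus $R$ a {\it collar} of a Jordan curve $\gamma$ if $R\cup\gamma$ is homeomorphic to $\gamma\times[0,1)$, with $\gamma$ corresponding to $\gamma\times\{0\}$. For $U_j\in\Pole$, the set $R_j$ is a collar of $\partial V_j$ of finite positive modulus.

Now let $j$ be any index for which $R_{j+1}$ is a collar of $\partial V_{j+1}$. Take $W_j$ from Lemma \ref{lem:pieces} if $U_j\in\Pole$, and put $W_j=V_j$ otherwise. In both cases $f:\overline{W_j}\to\overline{V_{j+1}}$ is a finite branched covering with no branching on the boundary. (In the second case, \textbf{(i)} and \textbf{(ii)} make it a Blaschke product in Riemann coordinates.) It is therefore an unbranched covering over $R_{j+1}\cup\partial V_{j+1}$. Consequently $W_j\cap f^{-1}(R_{j+1})$ consists of disjoint collars, one for each boundary curve $\gamma$ of $W_j$, of modulus $\modu R_{j+1}/\deg(f|_\gamma)$.

\begin{itemize}
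\item If $U_j\notin\Pole$, this says that $R_j$ is a collar of $\partial V_j$ and that $\modu R_j=m_j\modu R_{j+1}$. By backward induction, every $R_j$ in the cycle is a collar of finite positive modulus.
\item If $U_j\in\Pole$, the collars of $\partial V_j$ and $\partial I_j$ and the annulus $I_j\setminus K_j$ are disjoint, lie in $R_j$, and separate $K_j$ from $\partial V_j$. The Gr\"otzsch inequality gives
\[
\modu R_j\geqslant\frac{\modu R_{j+1}}{n_j}+\frac{\modu R_{j+1}}{d_j}+\modu(I_j\setminus K_j)>m_j\modu R_{j+1}.
\]
\end{itemize}
Multiplying along the cycle, we get $\prod m_j<1$. This proves \eqref{eq:star}.\qed

\subsection{Construction of McMullen-like mappings: Proof of sufficiency}\label{subsec:construction}

Assume \eqref{eq:star}. On each cycle, let $\theta<1$ be the geometric mean of the $m_j$. The recursion $m_jx_{j+1}=\theta x_j$ closes up around the cycle. It provides positive numbers with $x_j>m_jx_{j+1}$ for all $j$. For $U_j\in\Pole$, this inequality lets us choose $a_j$ and $b_j$ with
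\[
(n_j+d_j)\frac{x_{j+1}}{n_j}<(n_j+d_j)\,a_j<b_j<d_jx_j,
\]
because the left-hand side equals $d_jm_jx_{j+1}$. For small $\eps>0$ put
\[
\rho_j=\eps^{x_j}\quad\text{for all }j,\qquad r_j=\eps^{a_j},\quad\lambda_j=\eps^{b_j}\quad\text{for }U_j\in\Pole.
\]
We write $u\ll v$ when $u/v\to0$ as $\eps\to0$. Our choices mean that
\begin{align}
\rho_j^{n_j}&\ll\rho_{j+1}&&\text{if }U_j\notin\Pole,\label{eq:nopole}\\
r_j^{n_j}\ll\rho_{j+1}\quad\text{and}\quad\rho_j^{d_j}&\ll\lambda_j\ll r_j^{n_j+d_j}&&\text{if }U_j\in\Pole.\label{eq:pole}
\end{align}
In particular $\rho_j\ll r_j$. Let $D_j=\{|z-c_j|<\rho_j\}$, and for $U_j\in\Pole$ let
\[
B_j=\{|z-c_j|\leqslant2r_j\},\qquad C_j=\{r_j\leqslant|z-c_j|\leqslant2r_j\}.
\]
For small $\eps$, the sets $\overline{D_j}$ and $B_j$ lie in $U_j$, and $D_j$ lies inside the inner circle of $C_j$.

Fix a smooth function $\eta:\C\to[0,1]$ with $\eta(w)=1$ for $|w|\leqslant1$ and $\eta(w)=0$ for $|w|\geqslant2$. Define $F:\CC\to\CC$ by \eqref{eq:F}. It equals $P$ outside the disks $B_j$, and it is holomorphic outside $C=\bigcup C_j$. By a critical point of $F$ we mean a point where $F$ is not locally injective.

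\begin{lem}\label{lem:estimates}
Let $\eps$ be small enough. If $U_j\notin\Pole$, then
\begin{description}
\item[(a)] $F(D_j)\subset D_{j+1}$.
\end{description}
If $U_j\in\Pole$, then
\begin{description}
\item[(b)] $F(D_j)\subset U_\infty$;
\item[(c)] $P(B_j)\subset D_{j+1}$ and $F(C_j)\subset D_{j+1}$;
\item[(d)] $F_z\neq0$ and $|F_{\bar z}|\leqslant\frac12|F_z|$ on $C_j$;
\item[(e)] every critical point $z\neq c_j$ of $F$ in $\overline{U_j}$ satisfies $z\in B_j$ and $F(z)\in D_{j+1}$.
\end{description}
\end{lem}

\begin{proof}
We use \textbf{(P1)}, \eqref{eq:nopole} and \eqref{eq:pole}. Implied constants do not depend on $\eps$.

\textbf{(a)} On $D_j$ we have $F-c_{j+1}=P-c_{j+1}=O(\rho_j^{n_j})=o(\rho_{j+1})$.

\textbf{(b)} On $D_j$ the cut-off equals $1$, so $|F|\geqslant\lambda_j\rho_j^{-d_j}-O(1)$, which tends to infinity.

\textbf{(c)} On $B_j$ we have $P-c_{j+1}=O(r_j^{n_j})=o(\rho_{j+1})$. On $C_j$ we also have $|F-P|\leqslant\lambda_jr_j^{-d_j}=o(r_j^{n_j})$.

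\textbf{(d)} On $C_j$ the first partial derivatives of $F-P$ are $O(\lambda_jr_j^{-d_j-1})=o(r_j^{n_j-1})$, whereas $|P'|$ is comparable to $r_j^{n_j-1}$. So $F_z=(1+o(1))P'$ and $F_{\bar z}=o(|P'|)$.

\textbf{(e)} By \textbf{(P2)} the point $z$ lies in $B_j$, and by \textbf{(d)} it does not lie in $C_j$. So the cut-off equals $1$ near $z$, and $F'(z)=0$ reads $P'(z)=d_j\lambda_j/(z-c_j)^{d_j+1}$. Hence
\[
F(z)=P(z)+\frac{(z-c_j)P'(z)}{d_j}=c_{j+1}+O(r_j^{n_j})\in D_{j+1}.\qedhere
\]
\end{proof}

Fix such an $\eps$. By \textbf{(d)}, $F$ is quasiregular. By \textbf{(a)} and \textbf{(b)}, the set $U_\infty\cup\bigcup_jD_j$ is forward invariant. It misses $C$, and by \textbf{(c)} it contains $F(C)$. So every orbit meets $C$ at most once, and Shishikura's argument applies. Namely, the sets $F^{-k}(C)$, $k\geqslant0$, are disjoint. Let $\mu$ be the Beltrami coefficient of $F^{k+1}$ on $F^{-k}(C)$, and $0$ off these sets. Then $\mu$ is $F$-invariant and $|\mu|\leqslant\frac12$. We obtain a quasiconformal homeomorphism $\varphi$ such that
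\[
f=\varphi\circ F\circ\varphi^{-1}
\]
is rational. We claim that $f$ is McMullen-like of type $(P,\Pole)$.

Take $V_\infty=\varphi(U_\infty)$, so that $V(U)=\varphi(U)$. The conditions of Definition \ref{def:ML} are preserved by $\varphi$. We may therefore check them for $F$, with the domains $U$ in place of the $V(U)$.

\medskip
\noindent{\it Conditions \textbf{(i)} and \textbf{(ii)}.} These hold because $F=P$ on $\overline{U_\infty}$ and on every $U\notin\Pole$.

\medskip
\noindent{\it Condition \textbf{(iii)}.} Let $U_j\in\Pole$. Let $I_j$ be the component of $F^{-1}(\CC\setminus\overline{D_{j+1}})$ containing $c_j$, and put
\[
O_j=U_j\cap P^{-1}(D_{j+1}),\qquad T_j=I_j\cap F^{-1}(U_\infty),\qquad A_j=O_j\setminus\overline{I_j}.
\]
In B\"ottcher coordinates we see that $O_j$ is a Jordan domain with closure in $U_j$. By \textbf{(c)}, $O_j$ contains $B_j$, and $\overline{I_j}$ misses $C_j$. Thus $\overline{I_j}\subset\{|z-c_j|<r_j\}$, where $F$ is holomorphic with $c_j$ as its only pole.

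The proper map $F:I_j\to\CC\setminus\overline{D_{j+1}}$ therefore has degree $d_j$. By \textbf{(e)} it has no critical point in $\overline{I_j}\setminus\{c_j\}$. So $I_j$ is a Jordan domain, and this map is $w\mapsto w^{d_j}$ in Riemann coordinates centered at $c_j$ and $\infty$. It follows that $T_j$ is a simply connected domain, mapped onto $U_\infty$ with degree $d_j$. Moreover $\overline{T_j}\subset I_j$, because $\overline{U_\infty}$ misses $\overline{D_{j+1}}$. Since $D_j$ is connected and contains $c_j$, \textbf{(b)} gives
\begin{equation}\label{eq:trap}
D_j\subset T_j.
\end{equation}

The set $A_j$ is an annulus separating $\overline{T_j}$ from $\partial U_j$, and $F$ sends both of its boundary curves into the circle $\partial D_{j+1}$. The map $F$ is open, being conjugate to $f$, and it has no pole in $\overline{A_j}$. By the maximum principle $F(A_j)\subset D_{j+1}$. Hence $F$ maps $A_j$ properly onto the disk $D_{j+1}\subset U_{j+1}$. Finally $c_j\in T_j$, and by \textbf{(e)} every other critical point in $\overline{U_j}$ lies in $B_j\setminus\overline{I_j}\subset A_j$.

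\medskip
\noindent{\it Condition \textbf{(iv)}.} Let $c$ be a critical point of $F$ for which $t_c$ exists, and let $U_k\in\Pole$ be the domain containing $F^{t_c}(c)$.

Suppose first that $c$ lies in some $U_j\in\Pole$. Then $c\neq c_j$, since $c_j$ is mapped to the fixed point $\infty$. So $F(c)\in D_{j+1}$ by \textbf{(e)}. By \textbf{(a)} the orbit stays in the disks $D_{j+1},D_{j+2},\dots$ up to time $t_c$. Thus $F^{t_c}(c)\in D_k\subset T_k$ by \eqref{eq:trap}.

Otherwise $c$ is a critical point of $P$, and its orbits under $F$ and $P$ agree up to time $t_c$. Then $F^{t_c}(c)=c_k\in T_k$ by \textbf{(P2)}.

\medskip
This completes the proof of Theorem A.\qed

\begin{rem}
The maps obtained are small singular perturbations of $P$. Indeed, the proof of \textbf{(d)} shows that $\|\mu\|_\infty\to0$ as $\eps\to0$. If $\varphi$ is normalized to fix $0$, $1$ and $\infty$, it tends uniformly to the identity. Hence $f\to P$ locally uniformly away from the points $c_j$ with $U_j\in\Pole$. Counting poles gives $\deg f=\deg P+\sum d_j$.
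\end{rem}

\section{An example}\label{sec:example}

Consider the type of degree 4 studied in \cite{GG}. The polynomial is $P(z)=2z^3-3z^2+1$, whose two simple critical points $c_0=0$ and $c_1=1$ form a cycle. The pole data is $U_0$ with $d_0=1$. Here $m_0=3/2$ and $m_1=1/2$, and we may take $x_0=17$, $x_1=9$, $a_0=5$ and $b_0=16$. So, for small $\eps$, the map
\[
F(z)=2z^3-3z^2+1+\eta\left(\frac z{\eps^5}\right)\frac{\eps^{16}}z
\]
is quasiconformally conjugate to a McMullen-like mapping of degree 4. Its non-holomorphic region follows the route
\[
\{\eps^5\leqslant|z|\leqslant2\eps^5\}\longrightarrow\{|z-1|<\eps^9\}\longrightarrow\{|z|<\eps^{17}\}\longrightarrow U_\infty.
\]
The example also shows what the cut-off is for. Without it, the polar term would move the image of the critical point $1$ by $\eps^{16}$, and the second inclusion would fail. With it, each estimate involves only one Fatou domain and its successor, which is why a single argument covers every type $(P,\Pole)$.

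\end{document}
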